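\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}

\title{Optimal separation estimates for singular Cucker--Smale interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close $N$ Cucker--Smale particles can come under the singular weight $(s-\delta)^{-\alpha}$, $\delta\ge0$. For every $\alpha\ge1$, all distances exceed $\delta$ by an explicit amount independent of time. For $\delta=0$ and data of unit size, the smallest attainable distance is $e^{-N/2+O(\log N)}$ if $\alpha=1$. If $1<\alpha\le2$ and the dimension is at least two, it is of exact order $N^{-1/\alpha-1/(\alpha-1)}$. We also prove non-concentration estimates for all $\alpha\ge1$ that are uniform in both time and $N$. For $\alpha>1$ we identify the critical negative moment of the gaps between particles, except when $\delta=0$ and $2<\alpha<3$.
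\end{abstract}

\section{Introduction}

Alignment models describe animals, vehicles or robots that adjust their velocities to those of their neighbors. Both for applications and for the passage to large populations, one needs to know how close the agents can get. We consider this question for the Cucker--Smale (CS) system \cite{CS},
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}\psi(|x_i-x_j|-\delta)(v_j-v_i),\qquad i=1,\dots,N,
\end{equation}
where $x_i,v_i\in\R^d$, $N\ge2$ and $\delta\ge0$. The weight $\psi:(0,\infty)\to[0,\infty)$ is locally Lipschitz, the main example being
\begin{equation}\label{power}
\psi(s)=s^{-\alpha}.
\end{equation}
We write $r_{ij}=|x_i-x_j|$, $h_{ij}=r_{ij}-\delta$ and $v_{ij}=v_i-v_j$. The data are measured by
\[
h_0:=\min_{i\ne j}h_{ij}(0),\qquad V:=\max_{i,j}|v_{ij}(0)|,
\]
and we always assume $h_0>0$.

The weight \eqref{power} was considered in \cite{HL}. Collisions occur for $\alpha<1$ \cite{P}, and collision-free configurations were found in \cite{ACHL}. Carrillo, Choi, Mucha and Peszek \cite{CCMP} proved that for $\delta=0$ and $\alpha\ge1$ there is no collision in finite time. For $\alpha\ge2$ they also treated $\delta>0$, and for $\alpha>2$ they bounded
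\[
\ml^\beta(t):=\frac1{N^2}\sum_{i\ne j}h_{ij}(t)^{-\beta}
\]
with $\beta=\alpha-2$, uniformly in $N$ but with exponential growth in time. Dietert and Shvydkoy \cite{DS} covered weights that are not integrable at the origin, with $\delta=0$. They also reduced the growth in time, obtaining $r_{ij}\ge ct^{-1/(\alpha-2)}$ for $\alpha>2$ and $r_{ij}\ge ce^{-C\sqrt t}$ for $\alpha=2$. Time-independent lower bounds are known on the line \cite{ZZ} and for flocking solutions with $\alpha>1$ \cite{B}; see also \cite{YYC} on long-time collision avoidance. Finite-time results for nonlinear couplings and for networks can be found in \cite{M,CFP,JKLS}. We are not aware of earlier results on the optimal dependence on $N$, or of bounds on $\ml^\beta$ uniform in $N$ and time for general data.

Our first goal is a sharp quantitative form of the main theorem of \cite{CCMP}. We show that $\inf_{t\ge0}h_{ij}(t)>0$ for every $\delta\ge0$ and every weight with $\int_0^1\psi=\infty$. In particular, this covers $\delta>0$ with $1\le\alpha<2$. For \eqref{power} and $\delta=0$, let $\rho_N$ be the infimum of $r_{ij}(t)$ over all $i\ne j$, all $t\ge0$ and all data with $h_0\ge1$, $V\le1$. We prove
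\[
\log\frac1{\rho_N}=\frac N2+O(\log N)\quad(\alpha=1),\qquad
\rho_N\asymp N^{-\frac1\alpha-\frac1{\alpha-1}}\quad(1<\alpha\le2,\ d\ge2).
\]

Our second goal is uniformity in $N$. For $\alpha>1$, let $\beta_*$ be the supremum of those $\beta$ for which $\ml^\beta(t)$ is bounded uniformly over all $N$, all $t\ge0$ and all data with
\begin{equation}\label{class}
V\le1,\qquad \ml^{\alpha-1}(0)\le1.
\end{equation}
In every dimension we prove
\begin{equation}\label{beta}
\beta_*=\begin{cases}
\alpha-1&\text{if }\delta=0\text{ and }1<\alpha\le2,\\
(\alpha-1)/2&\text{if }\delta=0\text{ and }\alpha\ge3,\\
(\alpha-1)/2&\text{if }\delta>0\text{ and }\alpha>1.
\end{cases}
\end{equation}
The picture is not complete. For $\delta=0$ and $2<\alpha<3$ we only obtain $(\alpha-1)/2\le\beta_*\le1$. We also do not determine the order of $\rho_N$ for $\alpha>2$, or for $d=1$ and $\alpha>1$.

The proofs use functionals $\sum w(h_{ij})|v_{ij}|$. The dissipation inequality for $w=1$ appears in \cite{DS}, where bounded weights also serve as correctors. Sorting the states to integrate the interactions in time is an idea used for consensus systems in \cite{HT}. Our Theorem \ref{t:sep} is a short consequence of the case $w=1$. The sharp results require singular weights $w$ and the exact three-particle part of the dissipation.

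Section \ref{s:sep} contains the lower bounds on distances and Section \ref{s:unif} the estimates uniform in $N$. The examples proving optimality are given in Section \ref{s:sharp}.

\section{Global existence and separation for all times}\label{s:sep}

Put $\psi_{ij}=\psi(h_{ij})$. Unless stated otherwise, $c$ and $C$ are positive constants independent of $N$, of time and of the solution. Let $[0,T_0)$ be the maximal interval of existence of the classical solution with all $h_{ij}>0$. We begin with the standard bounds.

\begin{prop}\label{p:basic}
On $[0,T_0)$ we have $|v_{ij}|\le V$ and
\begin{equation}\label{energy}
\int_0^{T_0}\sum_{i<j}\psi_{ij}|v_{ij}|^2\,dt\le\frac{N^2V^2}4.
\end{equation}
If all $h_{ij}$ are bounded away from zero on $[0,T_0)$, then $T_0=\infty$.
\end{prop}

\begin{proof}
For each unit vector $e$, the function $\max_iv_i\cdot e$ is nonincreasing. This gives the first bound, and the last assertion follows by continuation. For \eqref{energy}, integrate $\frac d{dt}\sum_{i<j}|v_{ij}|^2=-2\sum_{i<j}\psi_{ij}|v_{ij}|^2$.
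\end{proof}

We first work with one component of the velocity. Fix a unit vector $e$ and put $u_i=v_i\cdot e$ and $u_{ij}=u_i-u_j$. At each time order the particles by writing $a\succ b$ if $u_a>u_b$, with ties broken by the index. For a locally Lipschitz $w:(0,\infty)\to[0,\infty)$, set $w_{ij}=w(h_{ij})$ and
\begin{align}
K_{abc}&:=\psi_{ab}(w_{ac}-w_{bc})+\psi_{ac}(w_{ab}+w_{bc}),\label{K}\\
\md_w&:=2\sum_{i<j}\psi_{ij}w_{ij}|u_{ij}|+\sum_{a\succ b\succ c}\big(K_{abc}u_{ab}+K_{cba}u_{bc}\big).\label{D}
\end{align}
Let $\langle\cdot\rangle$ denote integration over $e$ against the uniform measure on the sphere, normalized so that $\langle|z\cdot e|\rangle=|z|$.

\begin{lem}\label{l:main}
For $t<T_0$,
\begin{equation}\label{master}
\frac1N\int_0^t\langle\md_w\rangle\,ds\le\sum_{i<j}w_{ij}(0)|v_{ij}(0)|+\int_0^t\sum_{i<j}|\dot w_{ij}|\,|v_{ij}|\,ds.
\end{equation}
\end{lem}

\begin{proof}
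Let $s_{ik}=1$ if $i\succ k$ and $s_{ik}=-1$ if $k\succ i$. Since $\dot u_{ik}=0$ almost everywhere on $\{u_{ik}=0\}$, for almost every time we have
\[
\sum_{i<k}w_{ik}\frac d{dt}|u_{ik}|=\sum_i\dot u_i\sum_{k\ne i}w_{ik}s_{ik}=-\frac1N\sum_i\sum_{j,k\ne i}\psi_{ij}w_{ik}s_{ik}u_{ij}.
\]
The terms with $j=k$ give the first sum in \eqref{D}. Group the others according to the set $\{i,j,k\}=\{a\succ b\succ c\}$. The choices $i=a$, $i=b$ and $i=c$ contribute, respectively,
\[
\psi_{ab}w_{ac}u_{ab}+\psi_{ac}w_{ab}u_{ac},\qquad
-\psi_{ab}w_{bc}u_{ab}-\psi_{bc}w_{ab}u_{bc},\qquad
\psi_{bc}w_{ac}u_{bc}+\psi_{ac}w_{bc}u_{ac}.
\]
As $u_{ac}=u_{ab}+u_{bc}$, these add up to $K_{abc}u_{ab}+K_{cba}u_{bc}$. Thus
\[
\frac d{dt}\sum_{i<j}w_{ij}|u_{ij}|=\sum_{i<j}\dot w_{ij}|u_{ij}|-\frac1N\md_w.
\]
Integrate in time and in $e$, and discard the nonnegative term at time $t$.
\end{proof}

\begin{theo}\label{t:sep}
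Let $d\ge1$, $\delta\ge0$ and $\int_0^1\psi=\infty$. Then \eqref{cs} has a unique global classical solution, and
\begin{equation}\label{pair}
\sum_{i<j}\sup_{t\ge0}\bigg|\int_{h_{ij}(t)}^{h_{ij}(0)}\psi(s)\,ds\bigg|\le\sum_{i<j}\int_0^\infty\psi_{ij}|v_{ij}|\,dt\le\frac{N^3V}4.
\end{equation}
In particular $\inf_{t\ge0}h_{ij}(t)>0$ for all $i\ne j$.
\end{theo}

\begin{proof}
For $w=1$ we have $K_{abc}=2\psi_{ac}$, so
\begin{equation}\label{D1}
\md_1=2\sum_{i<j}\psi_{ij}|u_{ij}|+2\sum_{a\succ b\succ c}\psi_{ac}u_{ac},
\qquad \int_0^{T_0}\langle\md_1\rangle\,dt\le\frac{N^3V}2.
\end{equation}
Together with $|\dot h_{ij}|\le|v_{ij}|$, this gives \eqref{pair} on $[0,T_0)$. Since $\int_0^1\psi=\infty$, each $h_{ij}$ is bounded away from zero, and so $T_0=\infty$.
\end{proof}

\begin{rem}
As is well known, the condition on $\psi$ is necessary. Two particles moving on a line satisfy $\dot h=\dot h(0)+\int_h^{h(0)}\psi$. If $\int_0^1\psi<\infty$, they reach $h=0$ whenever they approach fast enough.
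\end{rem}

For $\delta=0$ and $1\le\alpha\le2$, singular choices of $w$ give much more than \eqref{pair}. The reason is the following inequality for triangles.

\begin{lem}\label{l:tri}
Assume \eqref{power}, $\delta=0$ and $1\le\alpha\le2$. Let $w(s)=s^{-\sigma}$ with $\alpha-1\le\sigma\le1$. Then $K_{abc}\ge0$. If $\sigma=\alpha-1$, then
\[
K_{abc}\ge(2-2^{\alpha-1})(r_{ab}+r_{bc})^{1-2\alpha}.
\]
\end{lem}

\begin{proof}
The expression \eqref{K} is nonincreasing in $r_{ac}$, so we may replace $r_{ac}$ by $r_{ab}+r_{bc}$. By homogeneity assume $r_{ab}=\xi$, $r_{bc}=\eta$ and $\xi+\eta=1$. Using $\xi^{\alpha-\sigma}\ge\xi$ and $\eta(1+\xi)=1-\xi^2$, we find
\begin{align*}
K_{abc}&\ge\xi^{-\alpha}\eta^{-\sigma}\big[\eta^\sigma-1+\xi^{\alpha-\sigma}\eta^\sigma+\xi^\alpha\big]\\
&\ge\xi^{-\alpha}\eta^{-\sigma}\big[(\eta^\sigma-\eta)(1+\xi)+\xi^\alpha-\xi^2\big]
\ge(1-\eta^{1-\sigma})+(1-\xi^{2-\alpha})\ge0.
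\end{align*}
If $\sigma=\alpha-1$, concavity gives $\xi^{2-\alpha}+\eta^{2-\alpha}\le2^{\alpha-1}$.
\end{proof}

For $\alpha=1$ we also need to know that nearby particles have nearly equal velocities. We use the method of preserved moduli of continuity from \cite{KNV}.

\begin{lem}\label{l:mod}
Let $\psi(s)=1/s$, $\delta=0$ and $\ell=\frac12h_0e^{-NV/2}$. Then for all $t\ge0$ and $i\ne j$,
\[
|v_{ij}|<\omega(r_{ij}),\qquad\text{where }\ \omega(r):=\frac2N\log\Big(1+\frac r{2\ell}\Big).
\]
\end{lem}

\begin{proof}
The claim holds initially because $\omega(h_0)>V$. Suppose it first fails for the pair $(1,2)$. At that time put $r=r_{12}$ and take $e=v_{12}/|v_{12}|$, so that $u_{12}=\omega(r)$. We claim that
\[
\frac{u_{k1}}{r_{1k}}-\frac{u_{k2}}{r_{2k}}\le0\qquad\text{for }k\ne1,2.
\]
This is clear if $u_2\le u_k\le u_1$. If $u_k>u_1$, then $\omega(r)<u_{k2}\le\omega(r_{2k})$. Hence $r_{2k}>r$, and concavity gives $\omega(r)\ge u_{k2}\,r/r_{2k}$. Therefore
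\[
u_{k1}=u_{k2}-\omega(r)\le u_{k2}\frac{r_{2k}-r}{r_{2k}}\le u_{k2}\frac{r_{1k}}{r_{2k}}.
\]
The case $u_k<u_2$ is symmetric. It follows that
\[
\frac d{dt}\big(|v_{12}|-\omega(r_{12})\big)\le-\frac{2\omega(r)}{Nr}+\omega'(r)\omega(r)=\frac{2\omega(r)}N\Big(\frac1{r+2\ell}-\frac1r\Big)<0.
\]
This is impossible at the first time of equality.
\end{proof}

We can now state the main result of this section.

\begin{theo}\label{t:opt}
Assume \eqref{power}, $\delta=0$, $1\le\alpha\le2$ and $V>0$. Let $\ell=(NV)^{-1/(\alpha-1)}$ if $\alpha>1$, and $\ell=\frac12h_0e^{-NV/2}$ if $\alpha=1$. Then, in every dimension and for all $t\ge0$,
\begin{equation}\label{opt}
\sum_{i<j}r_{ij}(t)^{-\alpha}\le N^2h_0^{-\alpha}+N^3Vh_0^{-1}+N^3V^2\ell^{\alpha-2}.
\end{equation}
Moreover,
\begin{align}
\tfrac13N^{-3}e^{-N/2}&\le\rho_N\le e^{-N/2}&&\text{if }\alpha=1,\ d\ge1,\label{rho1}\\
\tfrac13N^{-\frac1\alpha-\frac1{\alpha-1}}&\le\rho_N\le C_\alpha N^{-\frac1\alpha-\frac1{\alpha-1}}&&\text{if }1<\alpha\le2,\ d\ge2.\label{rho2}
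\end{align}
\end{theo}

\begin{proof}
If $r_{ij}\le\ell$, then $N|v_{ij}|r_{ij}^{\alpha-1}\le1$. This follows from $|v_{ij}|\le V$ when $\alpha>1$, and from Lemma \ref{l:mod} when $\alpha=1$. Treating $r_{ij}\le\ell$ and $r_{ij}>\ell$ separately, we get
\[
\frac{|v_{ij}|^2}{r_{ij}^2}\le\frac1N\frac{|v_{ij}|}{r_{ij}^{\alpha+1}}+\ell^{\alpha-2}\psi_{ij}|v_{ij}|^2.
\]
Apply Lemma \ref{l:main} with $w(s)=1/s$. Lemma \ref{l:tri} gives $\langle\md_w\rangle\ge2\sum_{i<j}|v_{ij}|r_{ij}^{-\alpha-1}$, while $|\dot w_{ij}||v_{ij}|\le|v_{ij}|^2r_{ij}^{-2}$. Absorbing the first term above and using \eqref{energy}, we obtain
\[
\frac1N\int_0^t\sum_{i<j}\frac{|v_{ij}|}{r_{ij}^{\alpha+1}}\,ds\le\frac{N^2V}{2h_0}+\frac{N^2V^2}4\ell^{\alpha-2}.
\]
Since $|\frac d{dt}r_{ij}^{-\alpha}|\le2|v_{ij}|r_{ij}^{-\alpha-1}$, this proves \eqref{opt}.

For $h_0\ge1$ and $V\le1$, the right side of \eqref{opt} is at most $3N^3e^{N/2}$ if $\alpha=1$, and at most $3N^{1+\alpha/(\alpha-1)}$ if $1<\alpha\le2$. This gives the lower bounds on $\rho_N$. The upper bounds are proved in Propositions \ref{p:two} and \ref{p:ratchet}.
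\end{proof}

\begin{rem}
For $\alpha>2$, the interval of exponents in Lemma \ref{l:tri} is empty. In that range, for $d\ge2$, Theorem \ref{t:sep} and Proposition \ref{p:ratchet} give only
$cN^{-3/(\alpha-1)}\le\rho_N\le CN^{-1/\alpha-1/(\alpha-1)}$.
\end{rem}

\section{Estimates uniform in the number of particles}\label{s:unif}

We first give two estimates for general weights. Both apply to \eqref{power} for every $\alpha\ge1$.

\begin{theo}\label{t:three}
Let $\int_0^1\psi=\infty$.

{\rm(i)} If $\psi$ is nonincreasing and $H_{ijk}:=\max\{h_{ij},h_{jk},h_{ki}\}$, then
\[
\frac1{N^3}\sum_{i<j<k}\sup_{t\ge0}\bigg|\int_{H_{ijk}(t)}^{H_{ijk}(0)}\psi(s)\,ds\bigg|\le\frac V4.
\]

{\rm(ii)} If $\delta>0$ and $\Psi(h):=\int_{\min\{h,\delta\}}^\delta\psi$, then for all $t\ge0$,
\[
\frac1{N^2}\sum_{i\ne j}\sqrt{\Psi(h_{ij}(t))}\le\frac1{N^2}\sum_{i\ne j}\sqrt{\Psi(h_{ij}(0))}+\sqrt{5^dV/2}.
\]
\end{theo}

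\begin{proof}
(i) If $\{i,j,k\}=\{a\succ b\succ c\}$, then
\[
2\psi_{ac}u_{ac}\ge\psi(H_{ijk})\big(|u_{ij}|+|u_{jk}|+|u_{ki}|\big).
\]
By the triangle inequality, $|v_{ij}|+|v_{jk}|+|v_{ki}|\ge2|\dot H_{ijk}|$ for almost every time. Hence $\langle\md_1\rangle\ge2\sum_{i<j<k}\psi(H_{ijk})|\dot H_{ijk}|$, and we conclude by \eqref{D1}.

(ii) Put $F_{ij}=\int_0^\infty\psi_{ij}|v_{ij}|\,dt$. Then $\sqrt{\Psi(h_{ij}(t))}\le\sqrt{\Psi(h_{ij}(0))}+\sqrt{F_{ij}}$. Only pairs with $r_{ij}(t)<2\delta$ contribute at time $t$. The balls of radius $\delta/2$ around the particles are disjoint, so there are at most $5^dN$ such ordered pairs. By the Cauchy--Schwarz inequality and \eqref{pair}, the sum of $\sqrt{F_{ij}}$ over them is at most $(5^dN\cdot N^3V/2)^{1/2}$.
\end{proof}

\begin{rem}
Let $\delta=0$ and $\psi$ be nonincreasing, and suppose that $\sum_{i\ne j}\int_{\min\{r_{ij}(0),1\}}^1\psi\le MN^2$. If at some time a ball of radius $r<1/2$ contains $n$ particles, then (i) gives
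$\binom n3\int_{2r}^1\psi\le(M+V/4)N^3$.
Thus, for bounded $M$ and $V$, limits of the spatial empirical measures as $N\to\infty$ never have atoms, even when $\alpha=1$.
\end{rem}

In the rest of this section we assume \eqref{power} with $\alpha>1$.

\begin{theo}\label{t:beta}
In every dimension, $\beta_*$ is given by \eqref{beta}. If $\delta=0$ and $2<\alpha<3$, then $(\alpha-1)/2\le\beta_*\le1$. If $\delta>0$, the uniform bound also holds at $\beta=\beta_*$.
\end{theo}

For $\delta=0$ the proof works at one length scale at a time. Given $0<r\le1$, put
\[
B_i=\{j\ne i:\ r_{ij}\le2r\},\qquad S_r=\sum_i\sum_{j,k\in B_i}|u_{ij}|.
\]

\begin{lem}\label{l:scale}
Let $\delta=0$. The inequality $S_r\le Cr^{\gamma+1}\md_w$ holds for all $0<r\le1$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\alpha>1$, $w=1$ and $\gamma=\alpha-1$;
\item[\rm(b)] $1<\alpha<2$, $w(s)=s^{1-\alpha}$ and $\gamma=2(\alpha-1)$;
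\item[\rm(c)] $\alpha=2$, $w(s)=1+\max\{s^{-\sigma},1\}$ with $0<\sigma<1$, and $0<\gamma<1+\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
In cases (a) and (b), every term of \eqref{D} is nonnegative. On pairs and triples of diameter at most $4r$, the coefficients are at least $cr^{-\gamma-1}$, by \eqref{D1} and Lemma \ref{l:tri} respectively. The terms of $S_r$ with $j=k$ are therefore controlled by the first sum in \eqref{D}. The other terms are controlled by the second sum, since each triple occurs at most six times and $|u_{ij}|\le u_{ab}+u_{bc}$.

In case (c), individual triples may contribute negatively, and we sum them before estimating.

\emph{Step 1: level sets.} For a level $\lambda\notin\{u_1,\dots,u_N\}$, let $O_a$ be the set of indices $b$ such that $u_a$ and $u_b$ lie on opposite sides of $\lambda$. Then
\begin{equation}\label{level}
\md_w=\int_\R\sum_a\bigg[\sum_{b\in O_a}\psi_{ab}w_{ab}+\sum_{\{b,c\}\subset O_a}K_{abc}\bigg]d\lambda,
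\end{equation}
where in the last sum $b$ lies between $a$ and $c$ in the order $\succ$. Let $s_1\le s_2$ be the two numbers $r_{ab},r_{ac}$. Since $w$ is nonincreasing and $r_{bc}\ge s_2-s_1$,
\[
K_{abc}\ge s_1^{-2}w(s_2)+s_2^{-2}w(s_1)-(s_1^{-2}-s_2^{-2})\,w(s_2-s_1),
\]
with the last term read as zero if $s_1=s_2$. The right side is linear in $w$, and it is nonnegative for any nonnegative nondecreasing function in place of $w$. We have $w=1+s^{-\sigma}+(1-s^{-\sigma})_+$, so we may drop the last summand. The bracket in \eqref{level} is thus at least $\frac12(Q_a^0+Q_a^1)$, where
\[
Q_a^0=\sum_{b,c\in O_a}\frac2{\max\{r_{ab},r_{ac}\}^2},\qquad
Q_a^1=\sum_{b,c\in O_a}(r_{ab}r_{ac})^{-p}f\Big(\log\frac{r_{ab}}{r_{ac}}\Big).
\]
Here $p=1+\sigma/2$ and, with $q=e^{-|y|}$,
\[
f(y)=q^{\sigma/2-1}\big[1+q^{2-\sigma}-(1+q)(1-q)^{1-\sigma}\big].
\]

\emph{Step 2: positivity of $f$.} The binomial series gives
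\[
(1+q)(1-q)^{1-\sigma}=1+\sigma q-\sum_{n\ge2}c_nq^n
\]
with positive summable $c_n$. Hence $f(y)=\sum_{j\ge0}a_je^{-\mu_j|y|}$, where $a_0=-\sigma$ and $\mu_0=\sigma/2$, while $a_j>0$ and $\mu_j>\mu_0$ for $j\ge1$. As a function of $q$, the quotient $f/q$ has the primitive
\[
(1-\sigma/2)^{-1}q^{\sigma/2-1}\big[(1-q)^{2-\sigma}-1+q^{2-\sigma}\big],
\]
which vanishes at $q=0$ and at $q=1$. Thus $\int_\R f=0$, that is, $\sum_ja_j/\mu_j=0$. The Fourier transform of $f$ therefore satisfies
\[
\hat f(\tau)=\sum_{j\ge1}\frac{2a_j}{\mu_j}\Big(\frac{\mu_j^2}{\mu_j^2+\tau^2}-\frac{\mu_0^2}{\mu_0^2+\tau^2}\Big)\ge\frac{c\,\tau^2}{(1+\tau^2)^2}.
\]

\emph{Step 3: counting neighbors.} Fix a nonnegative $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let
\[
\Phi(y)=\sum_{b\in O_a}r_{ab}^{-p}\,\phi(y-\log r_{ab}).
\]
Step 2 and Plancherel's theorem give $\|\Phi'\|_{L^2}^2\le CQ_a^1$. Also $\Phi(0)^2\le CQ_a^0$. Hence
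\[
\Phi(y)^2\le C(1+|y|)(Q_a^0+Q_a^1).
\]
At most $Ce^{py}\Phi(y)$ indices $b\in O_a$ satisfy $|\log r_{ab}-y|\le1$. Summing over $y=\log(4r)-n$, $n\ge0$, we find that $n_a:=\#\{b\in O_a:r_{ab}\le4r\}$ obeys
\[
n_a^2\le Cr^{2+\sigma}\log(e/r)\,(Q_a^0+Q_a^1).
\]

Finally, $S_r$ is the integral over $\lambda$ of the number of triples $(i,j,k)$ with $j,k\in B_i$ and $j\in O_i$. For each such triple, either $j,k\in O_i$ or $i,k\in O_j$. Hence $S_r\le2\int\sum_an_a^2\,d\lambda\le Cr^{2+\sigma}\log(e/r)\,\md_w$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:beta}]
The upper bounds on $\beta_*$ are Propositions \ref{p:two} and \ref{p:chain}. We prove the lower bounds, assuming \eqref{class}.

For $\delta>0$ we have $h^{1-\alpha}-\delta^{1-\alpha}\le(\alpha-1)\Psi(h)\le h^{1-\alpha}$. Theorem \ref{t:three}(ii) then bounds $\ml^{(\alpha-1)/2}(t)$ uniformly.

Let $\delta=0$, and take $w$ and $\gamma$ from Lemma \ref{l:scale}. In all three cases $w(s)\le2+s^{1-\alpha}$ and $|\dot w_{ij}|\le\psi_{ij}|v_{ij}|$. Thus \eqref{master}, \eqref{energy} and \eqref{class} give $\int_0^\infty\langle\md_w\rangle\,dt\le CN^3$.

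Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$ and be affine in between. Put $m_i=\frac1N\sum_{j\ne i}\chi(r_{ij}/r)$. Then
\[
\frac1N\sum_i\int_0^\infty m_i|\dot m_i|\,dt\le\frac1{N^3r}\int_0^\infty\langle S_r\rangle\,dt\le Cr^\gamma.
\]
Moreover, $m_i(t)\le m_i(0)+\big(2\int_0^\infty m_i|\dot m_i|\,dt\big)^{1/2}$. Define $P_t(r)=N^{-2}\#\{(i,j):i\ne j,\ r_{ij}(t)\le r\}$. Averaging over $i$ and using the Cauchy--Schwarz inequality, we obtain
\[
P_t(r)\le P_0(2r)+Cr^{\gamma/2}\le(2r)^{\alpha-1}+Cr^{\gamma/2}\le Cr^{\gamma/2}\qquad(0<r\le1).
\]
Since $\ml^\beta(t)\le1+\beta\int_0^1P_t(r)r^{-\beta-1}dr$, every $\beta<\gamma/2$ is admissible. Case (a) gives $\beta_*\ge(\alpha-1)/2$ for all $\alpha>1$. Case (b), and case (c) with $\sigma\to1$, give $\beta_*\ge\alpha-1$ for $1<\alpha\le2$.
\end{proof}

\begin{rem}
For $\alpha>3$ we have $\alpha-2>\beta_*$. The bound on $\ml^{\alpha-2}$ in \cite{CCMP} therefore cannot be made uniform in time. For $1<\alpha<3$, Theorem \ref{t:beta} gives exponents larger than $\alpha-2$, with no growth in time.
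\end{rem}

\section{Sharpness of the estimates}\label{s:sharp}

Throughout this section we assume \eqref{power}. All examples have $h_0\ge1$ and $V\le1$, so they also satisfy \eqref{class}.

We will use the following observation. If groups of particles are translated far apart, the weights between different groups tend to zero uniformly on bounded time intervals. On such intervals the solution converges to that of the decoupled groups, each retaining the factor $1/N$.

\begin{prop}\label{p:two}
If $\alpha=1$ and $\delta=0$, then $\rho_N\le e^{-N/2}$. If $\alpha>1$, then $\beta_*\le\alpha-1$.
\end{prop}

\begin{proof}
A decoupled pair with gap $1$, approaching head-on with velocities $\pm\frac12e_1$, satisfies $\dot h=-1+\frac2N\int_h^1\psi$. Its gap tends to the number $h_\infty$ given by $\int_{h_\infty}^1\psi=N/2$. For $\alpha=1$ this is $e^{-N/2}$. For $\alpha>1$ we have $h_\infty\le CN^{-1/(\alpha-1)}$, so $\lfloor N/2\rfloor$ distant pairs give $\sup_t\ml^\beta(t)\ge cN^{\beta/(\alpha-1)-1}$.
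\end{proof}

\begin{prop}\label{p:chain}
Let $\alpha>1$. Then $\beta_*\le(\alpha-1)/2$ if $\delta>0$, and $\beta_*\le\max\{1,(\alpha-1)/2\}$ if $\delta=0$.
\end{prop}

\begin{proof}
Let $N$ be large and even. Place the particles on a line at $x_i(0)=i(1+\delta)$, with velocity $\frac12$ for $i\le N/2$ and $-\frac12$ otherwise. Their order is preserved. For $1\le k<N$ put
\[
M_k=\sum_{i\le k}v_i,\qquad J_k=\sum_{i\le k<j}h_{ij}^{1-\alpha}.
\]
By \eqref{cs}, the quantity $J_k+(\alpha-1)NM_k$ is constant; this is the usual one-dimensional conservation law (cf.\ \cite{CCMP,ZZ}). In particular $J_k\le CN^2$.

Initially $\sum_kM_k=N^2/8$. The positive function $\sum_{i<j}(x_j-x_i)$ has derivative $-2\sum_kM_k$, so at some time $\sum_kM_k\le N^2/16$. At that time $\sum_kJ_k\ge cN^3$. With $a_{ij}=(j-i)^2h_{ij}^{1-\alpha}/N^2$, this reads
\begin{equation}\label{pigeon}
\sum_{m=1}^{N-1}\frac1m\sum_ia_{i,i+m}\ge cN.
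\end{equation}
We also have $a_{ij}\le C$. Indeed, for $k=\lfloor(i+j)/2\rfloor$ the sum $J_k$ contains at least $(j-i)^2/4$ terms that are at least $h_{ij}^{1-\alpha}$.

If $\delta>0$, then $h_{i,i+m}\ge m\delta/2$ for $m\ge2$. These $m$ contribute at most $CN^{-1}\sum_{m<N}m^{2-\alpha}=o(N)$ to \eqref{pigeon}. Hence $a_{i,i+1}\ge c$ for at least $cN$ indices, and $\ml^\beta\ge cN^{2\beta/(\alpha-1)-1}$.

If $\delta=0$, there is an $m$ such that $a_{i,i+m}\ge c/\log N$ for at least $cN/\log N$ indices $i$. In each corresponding interval $[x_i,x_{i+m}]$, at least half of the $m$ consecutive gaps have length at most
\[
\frac{2h_{i,i+m}}m\le\frac Cm\Big(\frac{m^2\log N}{N^2}\Big)^{\frac1{\alpha-1}}\le C(\log N)^{\frac1{\alpha-1}}N^{-\mu},\qquad\mu=\min\Big\{1,\frac2{\alpha-1}\Big\}.
\]
Each gap lies in at most $m$ of these intervals, so there are at least $cN/\log N$ such gaps. Thus $\ml^\beta\ge cN^{\mu\beta-1}(\log N)^{-C}$, which is unbounded for $\beta>1/\mu$.
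\end{proof}

A head-on encounter brings two particles to distance of order $N^{-1/(\alpha-1)}$. In the plane one can gain a further factor $N^{-1/\alpha}$. The other particles fly past the pair one couple at a time, and each passage shears it slightly.

\begin{prop}\label{p:ratchet}
If $\alpha>1$, $\delta=0$ and $d\ge2$, then $\rho_N\le C_\alpha N^{-1/\alpha-1/(\alpha-1)}$.
\end{prop}

\begin{proof}
We work in a plane, and write $X=(X',X'')$ and $\psi(X)=|X|^{-\alpha}$. Consider the system
\begin{equation}\label{unit}
\ddot X_i=\sum_{j\ne i}\psi(X_i-X_j)(\dot X_j-\dot X_i).
\end{equation}
We claim that there is $A=A(\alpha)$ with the following property. Whenever $\ve:=An^{-1/\alpha}\le1$ and $H\ge1$, system \eqref{unit} has a solution with $2n+2$ particles $\pm z,\pm y_1,\dots,\pm y_n$ such that:
\begin{itemize}
\item all initial distances are at least $H$, and all initial speeds are at most $2$;
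\item $|z|\le2\ve$ at some time.
\end{itemize}
The claim implies the proposition. For large $N$ take $n=\lfloor N/2\rfloor-1$, $\lambda=(4/N)^{1/(\alpha-1)}$ and $H=1/\lambda$. Then $x_i(t)=\lambda X_i(t/(N\lambda^\alpha))$ solves \eqref{cs} with $h_0\ge1$ and $V\le1$, and two particles come within distance $4\ve\lambda$. For odd $N$, add a distant particle at rest. Small $N$ are covered by $\rho_N\le1$.

To prove the claim we choose, in this order, a large $R=R(\alpha)\ge6$, the constant $A$, a small $\theta\le1/(4nH)$, and a large $T$. The symbol $o(1)$ refers to $T\to\infty$ with the other parameters fixed.

\emph{Step 1: a set of paths.} Put $T_*=(n+\frac12)T$, $I_k=[(k-\frac12)T,(k+\frac12)T]$ and $\nu_k(X)=X''-k\theta X'$. Let $\mathcal X$ be the set of Lipschitz paths $(z,y_1,\dots,y_n)$ on $[0,T_*]$ with
\begin{gather*}
z(0)=(-H,\ve),\qquad|\dot z|\le\tfrac14,\\
y_k(kT)=(0,R),\qquad\tfrac12\le\dot y_k'\le1,\qquad|\nu_k(\dot y_k)|\le\theta/8.
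\end{gather*}
This set is convex, and compact in the uniform norm. Let $\tilde z$ be the nearest-point projection of $z$ onto the rectangle $B=[-2H,0]\times[\ve/2,2\ve]$.

The vector $y_k-(0,R)$ lies in the double cone of slopes between $(k-\frac14)\theta$ and $(k+\frac14)\theta$, and $|y_k'|\ge|t-kT|/2$. These cones meet only at the origin. Hence, for $k\ne l$,
\begin{equation}\label{far}
|y_k\pm y_l|\ge c(n,\theta)T-2R,\qquad\int_0^{T_*}\psi(y_k\pm y_l)\,dt=o(1).
\end{equation}
Now let $X=y_k$ or $X=y_k\pm\tilde z$. Then $\dot X'\ge\frac14$ and
\[
X''\ge R-2-2n\theta(|X'|+2H)\ge(R-|X'|)/2.
\]
It follows that $|X|\ge(R+|X'|)/4$, and so
\begin{equation}\label{near}
\int_0^{T_*}\psi(X)\,dt\le C_\alpha R^{1-\alpha},\qquad\int_{|t-kT|\ge T/4}\psi(X)\,dt=o(1).
\end{equation}
All these bounds are uniform on $\mathcal X$.

\emph{Step 2: a fixed point.} Given paths in $\mathcal X$, compute the weights in \eqref{unit} from the positions $\pm\tilde z,\pm y_k$. Solve the resulting linear system for velocities $\pm p,\pm q_k$, with $p(0)=0$ and $q_k(0)=(1,k\theta)$. By the maximum principle, the first components are bounded by $1$ and the second by $n\theta$. The equation for $p$ is
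\begin{equation}\label{damp}
\dot p=-\Gamma p+\sum_k\big[\psi(y_k-\tilde z)-\psi(y_k+\tilde z)\big]q_k,\qquad\Gamma\ge2\psi(2\tilde z)\ge c(H)>0.
\end{equation}
By the damping and \eqref{near}, we have $p=o(1)$ on $[0,T/2]$ and at the endpoints of each $I_k$. Consequently $|p|\le C_\alpha R^{1-\alpha}+o(1)$ at all times.

By \eqref{far} and \eqref{near}, $q_k$ varies by $o(1)$ outside $I_k$, and by at most $C_\alpha R^{1-\alpha}+o(1)$ inside it. On $I_k$, the four numbers $\pm\nu_k(p),\pm\nu_k(q_k)$ start from $o(1)$. They solve a linear alignment system with a forcing whose $L^1$ norm is $o(1)$. The maximum principle therefore gives $\nu_k(q_k)=o(1)$ at all times.

Fix $R$ so that the terms $C_\alpha R^{1-\alpha}$ above are at most $\frac18$. Integrate $p$ from $z(0)=(-H,\ve)$, and $q_k$ from $y_k(kT)=(0,R)$. For large $T$ this defines a continuous map of $\mathcal X$ into itself, which has a fixed point by Schauder's theorem. The fixed point solves \eqref{unit} up to the first time $\tau$ at which $z\in\partial B$; we set $\tau=T_*$ if there is no such time. For large $T$, its initial distances and speeds are as claimed.

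\emph{Step 3: the pair closes.} In this step, $C$ and $O(\cdot)$ may depend on $n$, $H$ and $\ve$, but not on $\theta$ or $T$. From \eqref{damp} and \eqref{near},
\[
\int_0^{T_*}|\dot z'|\,dt\le C,\qquad\int_0^{T_*}|\dot z''|\,dt\le C\theta.
\]
In particular $|z''-\ve|\le C\theta$, so for small $\theta$ the path $z$ does not reach the horizontal sides of $B$. For $t\le\tau$ and $X=y_k\pm z$ we have $|X''-(R\pm\ve)|\le C\theta(1+|X'|)$. The mean value theorem then gives
\[
|\psi(X)-\psi(X',R\pm\ve)|\le C\theta(1+|X'|)^{-\alpha},\qquad|\psi(2z)-\psi(2z',2\ve)|\le C\theta.
\]
Put $g_b(\xi)=\int_{-\infty}^\xi(s^2+b^2)^{-\alpha/2}ds$, so that $g_b(\infty)=c_\alpha b^{1-\alpha}$. We integrate the first component of
\[
\ddot z=-2\psi(2z)\dot z+\sum_k\big[\psi(y_k-z)(\dot y_k-\dot z)-\psi(y_k+z)(\dot y_k+\dot z)\big].
\]
Since each $y_k'\pm z'$ is increasing, we obtain for $t\le\tau$
\begin{equation}\label{law}
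\begin{split}
&\dot z'+g_{2\ve}(2z')-g_{2\ve}(-2H)\\
&\qquad=\sum_k\big[g_{R-\ve}(y_k'-z')-g_{R+\ve}(y_k'+z')\big]+O(\theta)+o(1).
\end{split}
\end{equation}
Each bracket is nonnegative, because $z'\le0$.

If $z'(\tau)=-2H$, then $\dot z'(\tau)\le0$. The left side of \eqref{law} is then at most $g_{2\ve}(-4H)-g_{2\ve}(-2H)<0$, which is impossible for small $\theta$ and large $T$.

If $\tau=T_*$, each bracket at time $\tau$ equals
\[
c_\alpha\big[(R-\ve)^{1-\alpha}-(R+\ve)^{1-\alpha}\big]+o(1)\ge c(\alpha)\ve+o(1).
\]
The left side of \eqref{law} is at most $\frac14+c_\alpha(2\ve)^{1-\alpha}\le C_\alpha\ve^{1-\alpha}$. Since $n\ve=A^\alpha\ve^{1-\alpha}$, this case is also impossible once $A=A(\alpha)$ is large, $\theta$ is small and $T$ is large.

Hence $z'(\tau)=0$, and so $|z(\tau)|\le2\ve$. This proves the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACHL} S.~M. Ahn, H. Choi, S.-Y. Ha and H. Lee, On collision-avoiding initial configurations to Cucker--Smale type flocking models, \emph{Commun. Math. Sci.} 10 (2012), 625--643.
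\bibitem{B} J. Byeon, Asymptotic dynamics for the Cucker--Smale model with velocity control, arXiv:2302.03272.
\bibitem{CCMP} J.~A. Carrillo, Y.-P. Choi, P.~B. Mucha and J. Peszek, Sharp conditions to avoid collisions in singular Cucker--Smale interactions, \emph{Nonlinear Anal. Real World Appl.} 37 (2017), 317--328.
\bibitem{CFP} Y.-P. Choi, M. Fabisiak and J. Peszek, Alignment with nonlinear velocity couplings: collision-avoidance and micro-to-macro mean-field limits, arXiv:2409.10501.
\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.
\bibitem{DS} H. Dietert and R. Shvydkoy, On Cucker--Smale dynamical systems with degenerate communication, arXiv:1903.00094.
\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker--Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009), 297--325.
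\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, arXiv:1102.2361.
\bibitem{JKLS} J. Jung, H. Kang, W. Lim and E. Shin, Global existence and emergent dynamics of singular Cucker--Smale model on general digraphs, arXiv:2611.22255.
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007), 445--453.
\bibitem{M} I. Markou, Collision-avoiding in the singular Cucker--Smale model with nonlinear velocity couplings, arXiv:1807.00485.
\bibitem{P} J. Peszek, Existence of piecewise weak solutions of a discrete Cucker--Smale's flocking model with a singular communication weight, \emph{J. Differential Equations} 257 (2014), 2900--2925.
\bibitem{YYC} X. Yin, D. Yue and Z. Chen, Asymptotic behavior and collision avoidance in the Cucker--Smale model, \emph{IEEE Trans. Automat. Control} 65 (2020).
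\bibitem{ZZ} X. Zhang and T. Zhu, Complete classification of the asymptotical behavior for singular C-S model on the real line, arXiv:1909.04439.
\end{thebibliography}

\end{document}
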